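\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PSL{PSL(2,\C)}
\def\ol{\overline}
\def\eps{\epsilon}
\def\re{\operatorname{Re}}
\def\sym{\operatorname{Sym}}

\begin{document}

\title[The Tits alternative for type $(2,4,2)$]{The Tits Alternative for Generalised Triangle Groups of Type $(2,4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenberger conjectured that every group $\<x,y\mid x^p=y^q=W(x,y)^r=1\>$ with $p,q,r>1$ is virtually solvable or has a non-abelian free subgroup. We prove this for $(p,q,r)=(2,4,2)$. In fact a non-abelian free subgroup exists whenever $W$ has free-product length at least $10$, and this bound is sharp. Howie had reduced the problem to words of one particular shape, and had shown that any counterexample must be long. We treat all words of that shape by induction on length, without using a computer. The conjecture is now open only for the types $(2,3,2)$ and $(2,5,2)$.
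\end{abstract}

\maketitle

\section{Introduction}

A {\em generalised triangle group} is a group
$$G=\<x,y\mid x^p=y^q=W(x,y)^r=1\>$$
in which $p,q,r\ge2$ and $W$ is a cyclically reduced element of $\Z_p*\Z_q$ of free-product length $2k\ge2$. As is customary, we take $p\le q$, suppose that $W$ is not a proper power, and call $(p,q,r)$ the {\em type} and $k$ the {\em length parameter}. For $W=xy$ we get an ordinary triangle group, which is linear and so is covered by the theorem of Tits \cite{Ti}. The following conjecture extends this to arbitrary $W$.

\begin{conj}[Rosenberger \cite{Ros}]\label{Rconj}
Every generalised triangle group without non-abelian free subgroups is virtually solvable.
\end{conj}

The conjecture is known to be true in the following cases:
\begin{itemize}
\item $k\le4$ \cite{Ros,LR};
\item $r\ge3$ \cite{FLR};
\item $r=2$ and $(p,q)$ is none of $(2,3)$, $(2,4)$, $(2,5)$.
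\end{itemize}
The last item combines work of several authors, including \cite{HW,HW342,Ho13}; full references are given in \cite{Ho24}. For partial results on type $(2,3,2)$ see \cite{Ho10,HK}.

The strongest result so far on type $(2,4,2)$ is that of Howie \cite{Ho24}, who built on work of Benyash-Krivets \cite{BK03,BK07}. He reduced the conjecture for this type to a single sub-case.

\begin{thm}[{\cite[Theorems 2.4, 3.5, 4.2 and 4.3]{Ho24}}]\label{howie}
Let $G$ be a generalised triangle group of type $(2,4,2)$ with $k\ge5$ and with no non-abelian free subgroup. Then $k$ is even, and exactly one syllable of $W$ is equal to $y^2$.
\end{thm}

Thus $k=2m$, and after a cyclic permutation
\begin{equation}\label{word}
W=xy^{\eps_{1-m}}\,xy^{\eps_{2-m}}\cdots xy^{\eps_{m-1}}\,xy^2,\qquad \eps_j=\pm1.
\end{equation}
Howie went on to show that in a counterexample the odd part of $k$ is at least $17$, and he raised this to $49$ by computer search. We show that there is no counterexample.

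\begin{thm}\label{main}
Every generalised triangle group of type $(2,4,2)$ with length parameter $k\ge5$ contains a non-abelian free subgroup. Hence Conjecture \ref{Rconj} holds for all groups of type $(2,4,2)$.
\end{thm}

The bound on $k$ is best possible, because the group with $W=(xy)^3xy^3$ is virtually abelian \cite[Lemma 7]{LR}.

Call a homomorphism to $\PSL$ {\em non-elementary} if its image has a non-abelian free subgroup. Theorem \ref{main} follows from Theorem \ref{howie}, the known case $k\le4$, and the next result.

\begin{thm}\label{evenodd}
Let $W$ have the form \eqref{word} with $m\ge3$. Then some subgroup of finite index in $G=\<x,y\mid x^2=y^4=W^2=1\>$ has a non-elementary representation in $\PSL$.
\end{thm}

\medskip
The starting point of the proof is taken from \cite[\S6]{Ho24}. If $G$ itself has no non-elementary representation, then the trace polynomial of $W$ is a multiple of $(\lambda^2-1)^m$, and reduction modulo $2$ determines all the products $\eps_j\eps_{-j}$. We rederive this in \S\ref{quat}, in a form suited to finer calculations.

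There are two new ingredients. In \S\ref{cong} we show that, once the products $\eps_j\eps_{-j}$ are fixed, the trace polynomial modulo $4$ depends linearly on the remaining signs. This excludes $m=2^a+1$ for $a\ge2$, and gives a useful parity condition when $m=3\cdot2^a+1$. In \S\ref{folding} we construct homomorphisms that collapse long blocks of generators in a subgroup of $G$. If $m-1=2^aM$ with $M$ odd, they reduce the problem for $m$ to the problem for $(M+1)/2$. This extends Howie's reduction from $m$ to $m/2$ for even $m$ \cite[Lemma 6.4]{Ho24}, which is the case $a=0$. When $M=3$, the same construction and the parity condition show that $G$ is {\em large}: it has a subgroup of finite index which maps onto a non-abelian free group.

The cases $m=3,4$ are treated in \S\ref{short}, and the induction is carried out in \S\ref{proof}.

\section{Quaternion methods}\label{quat}

From now on $W$ has the form \eqref{word} with $m\ge3$, and $G=\<x,y\mid x^2=y^4=W^2=1\>$. Write $\eps_j=(-1)^{\delta_j}$ with $\delta_j\in\F_2$. Define $\kappa_j\in\F_2$ by
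$$\kappa_j:=1+\delta_j+\delta_{-j}\quad(|j|<m),\qquad \kappa_{\pm m}:=1,\qquad\kappa_j:=0\quad(|j|>m),$$
and put $K:=\sum_j\kappa_jt^j\in\F_2[t,t^{-1}]$. Note that $\kappa_0=1$ and $\kappa_{-j}=\kappa_j$. When used as exponents, elements of $\F_2$ are read as $0$ or $1$.

The {\em trace polynomial} $\tau_W(\lambda)$ is the trace of $W(X,Y)$, where $X,Y\in SL(2,\C)$ are such that $X,Y,XY$ have traces $0,\sqrt2,\lambda$. We use the variables
$$c:=\lambda^2-1=t+1+t^{-1},\qquad [n]:=t^n+t^{-n},\qquad e:=[1]=c-1.$$
A bar denotes the substitution $t\mapsto t^{-1}$, and $\Z[c]=\Z[e]$ is identified with the ring of Laurent polynomials fixed by it. We have $[i][j]=[i+j]+[i-j]$. Modulo $2$ we have $[0]\equiv0$, and $[n]\equiv e^n$ when $n$ is a power of $2$.

Identify $SU(2)$ with the unit quaternions, so that the trace is twice the real part. Pure quaternions are regarded as vectors, with $bb'=-b\cdot b'+b\times b'$. For real $c\in(-1,1)$ choose unit vectors $a_0,a_1$ with $a_0\cdot a_1=c$, and define
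\begin{equation}\label{rec1}
a_{j+1}:=ca_j+\eps_j\,a_j\times a_{j-1}\qquad(1\le j<m).
\end{equation}
Thus $a_{j+1}$ is obtained by turning $a_{j-1}$ through $\eps_j\pi/2$ about $a_j$. All the $a_j$ are unit vectors, with $a_j\cdot a_{j+1}=c$ and $a_{j-1}\cdot a_{j+1}=c^2$. From \eqref{rec1} we get
\begin{gather}
a_j\times a_{j+1}=\eps_j(ca_j-a_{j-1}),\label{cross}\\
a_{j+2}=ca_{j+1}-\eps_j\eps_{j+1}(ca_j-a_{j-1}).\label{rec2}
\end{gather}

Now regard $c$ as a variable. Let $\mathcal O$ be the $\Z[c]$-algebra generated by $a_0,a_1$, with relations $a_0^2=a_1^2=-1$ and $a_0a_1+a_1a_0=-2c$. It is free on $1,a_0,a_1,a_0a_1$, so real parts of its elements lie in $\Z[c]$. It contains every $a_j$, because $a_j\times a_{j-1}=a_ja_{j-1}+c$. Put
$$\Theta:=\re\big(a_m^{\kappa_m}\cdots a_2^{\kappa_2}a_1^{\kappa_1}(1+\eps_0a_0)\big)\in\Z[c].$$

\begin{lem}\label{trace}
$\tau_W(\lambda)=\pm\sqrt2\,\Theta$.
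\end{lem}

\begin{proof}
In $\Z_2*\Z_4$ put $y_j:=x^jyx^{-j}$, which depends only on the parity of $j$. Let
$$M_j:=y_{-j}^{\eps_{-j}}\cdots y_0^{\eps_0}\cdots y_j^{\eps_j},\qquad P_j:=y_1^{\eps_1}\cdots y_j^{\eps_j},\qquad \tilde y_j:=P_{j-1}y_jP_{j-1}^{-1},$$
with $P_0=1$ and $\tilde y_0=y$. For $0<j<m$ we have
$$P_jM_jP_j^{-1}=P_{j-1}y_j^{\eps_j+\eps_{-j}}M_{j-1}P_{j-1}^{-1}=\tilde y_j^{2\kappa_j}P_{j-1}M_{j-1}P_{j-1}^{-1}.$$
Since $W$ is conjugate to $y_m^2M_{m-1}$, it is conjugate to $\tilde y_m^{2\kappa_m}\cdots\tilde y_1^{2\kappa_1}y^{\eps_0}$.

Let $X$ be the unit vector bisecting $a_0$ and $a_1$, and let $Y:=(1+a_0)/\sqrt2$. These have traces $0$ and $\sqrt2$, and the trace $\lambda$ of $XY$ satisfies $\lambda^2=1+c$. Also $Xa_0X^{-1}=a_1$. Now $\tilde y_{j+1}=\tilde y_j^{\eps_j}\tilde y_{j-1}\tilde y_j^{-\eps_j}$, so by induction $\tilde y_j$ is represented by $(1+a_j)/\sqrt2$, whose square is $a_j$. The formula follows. The sign arises only from $X^2=Y^4=-1$, so it does not depend on $c$.
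\end{proof}

\begin{lem}\label{real}
Let $s_1,\dots,s_n\in\{0,\dots,m\}$, and put $Q:=t^{s_1}+\dots+t^{s_n}$. Then, modulo $2$,
$$\re(a_{s_1}\cdots a_{s_n})\equiv1+Q\ol Q,\qquad \re\big(a_{s_1}\cdots a_{s_n}(1\pm a_0)\big)\equiv1+Q+\ol Q.$$
\end{lem}

\begin{proof}
The second congruence follows from the first. The ring $\mathcal O/2\mathcal O$ is commutative, and $a_s^2=1$ in it. So both sides of the first congruence are symmetric in the $s_i$, and are unaltered when two equal indices are deleted. By \eqref{rec2}, the left side satisfies in each index the linear recurrence with characteristic polynomial
$$z^3+cz^2+cz+1\equiv(z+1)(z+t)(z+t^{-1}).$$
So does the right side, which is a linear combination of $1$, $t^{s_i}$ and $t^{-s_i}$.

It is therefore enough to consider distinct indices from $\{0,1,2\}$. The empty product and the single vectors have real parts $1$ and $0$. The products $a_0a_1$, $a_1a_2$, $a_0a_2$, $a_0a_1a_2$ have real parts $-c$, $-c$, $-c^2$, $\pm(1-c^2)$. In every case this agrees with $1+Q\ol Q$.
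\end{proof}

In particular
\begin{equation}\label{mod2}
\Theta\equiv K\pmod 2.
\end{equation}
We call $W$ {\em critical} if $\Theta=\pm c^m$. For such a word, \eqref{mod2} gives $K=c^m$ in $\F_2[t,t^{-1}]$. This is the content of \cite[Lemmas 6.2 and 6.3]{Ho24}. The next statement is also from \cite[\S6]{Ho24}.

\begin{cor}\label{critical}
If $G$ has no non-elementary representation in $\PSL$, then $W$ is critical.
\end{cor}

\begin{proof}
Each complex root $c$ of $\Theta$ gives a representation of $G$ in which $x,y$ have orders $2,4$ and $xy$ has trace $\pm\sqrt{1+c}$. By hypothesis and the standard classification (see \cite{Ros}), its image fixes a point of the Riemann sphere, or preserves a pair of points, or is one of $A_4,S_4,A_5$.

In the first case the commutator of $x$ and $y$, whose trace is $\lambda^2$, has trace $2$, so $c=1$. If the image preserves a pair of points and fixes neither, then $xy$ has order $2$, so $c=-1$. Neither value is a root, since $\Theta(\pm1)$ is odd by \eqref{mod2}. So the image is $S_4$, as it contains an element of order $4$. Then $xy$ has order $3$, and $c=0$.

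Hence $\Theta$ is an integer multiple of a power of $c$. The integer is $\pm1$, because $|\tau_W|\le2$ for $-1\le c\le1$. The exponent is $m$, by \eqref{mod2}.
\end{proof}

\section{Congruence methods}\label{cong}

The automorphism $y\mapsto y^{-1}$ of $\Z_2*\Z_4$ changes all the signs $\eps_j$, and replaces $\lambda$ by $-\lambda$. It does not affect $K$, or whether $W$ is critical. So in this section we may assume that $\eps_0=1$. Then $W$ is determined by $K$ and $\delta_1,\dots,\delta_{m-1}$. Let $\Theta_0$ be the value of $\Theta$ for the word with the same $K$ and with $\delta_1=\dots=\delta_{m-1}=0$. Write $\sym f:=f+\ol f$.

\begin{lem}\label{linear}
We have
$$\Theta\equiv\Theta_0+2\sum_{l=1}^{m-1}\delta_lT_l\pmod4,$$
where $T_l\in\F_2[c]$ is given by
$$T_l:=\sym\big(t^{-l}Q\,(K+Q+t^{-l})\big),\qquad Q:=\sum_{s>l}\kappa_st^s.$$
The value of $T_l$ is unchanged if $Q$ is replaced by $Q+t^l$.
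\end{lem}

\begin{proof}
As $T_l$ depends only on $K$ and $l$, it suffices to show that changing $\eps_l$ and $\eps_{-l}$ together changes $\Theta$ by $2T_l$ modulo $4$. Write $\Theta=\re(OI)$, where
$$O:=a_m^{\kappa_m}\cdots a_{l+1}^{\kappa_{l+1}},\qquad I:=a_l^{\kappa_l}\cdots a_1^{\kappa_1}(1+a_0).$$
By \eqref{rec1}, the change leaves $a_0,\dots,a_l$ alone and turns each later $a_j$ through $\pi$ about $a_l$. So it replaces $O$ by
$$a_lOa_l^{-1}=-O+2\re(O)-2\re(Oa_l)\,a_l.$$
Modulo $4$, it therefore adds to $\Theta$ twice the quantity
$$\Theta+\re(O)\re(I)+\re(Oa_l)\re(a_lI).$$
Lemma \ref{real} gives, modulo $2$,
\begin{align*}
\re(O)&\equiv1+Q\ol Q,& \re(Oa_l)&\equiv Q\ol Q+t^{-l}Q+t^l\ol Q,\\
\re(I)&\equiv K+Q+\ol Q,& \re(a_lI)&\equiv K+Q+\ol Q+[l].
\end{align*}
So the quantity in question is congruent to
$$K+(K+Q+\ol Q)(1+t^{-l}Q+t^l\ol Q)+[l](Q\ol Q+t^{-l}Q+t^l\ol Q),$$
which expands to $T_l$. Finally, replacing $Q$ by $Q+t^l$ adds $\sym(K+[l])=0$.
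\end{proof}

For $l=m-1$ we have $Q=t^m$, so that
\begin{equation}\label{top}
T_{m-1}=eK+[m+1]+[m-2]=eK+c\,([m]+[m-1]).
\end{equation}

For the rest of the section $h\ge2$ is a power of $2$, and
$$\omega:=[1]+[3]+\dots+[h-1],\qquad\text{so that}\quad e\,\omega\equiv[h]\pmod 2.$$
We consider two values of $m$, and suppose that $K=c^m$. Then
\begin{equation}\label{twoK}
K=\begin{cases}c\,(1+[h])&\text{if }m=h+1,\\ c\,(1+[2h]+[3h])&\text{if }m=3h+1.\end{cases}
\end{equation}

\begin{lem}\label{base}
In both cases $c$ divides $\Theta_0$. Moreover:
\begin{enumerate}
\item if $m=h+1$, then $\pm\Theta_0/c\equiv1+[h]+2(c^2+\omega)$ modulo $4$;
\item if $m=3h+1$, then $\Theta_0/c$ is congruent modulo $4$ to the sum of $2\omega$ and a Laurent polynomial in $t^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\eps_j=1$ for all $j\ge0$. Define $a_{-1}$ by turning $a_1$ through $-\pi/2$ about $a_0$, so that \eqref{rec1}--\eqref{rec2} also hold for $j=0$. Put
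$$E:=1-c^2=-e(e+2),\qquad d_j:=a_{j-1}+a_{j+1}-ca_j.$$
For vectors $b,b',b''$ one has
$$bb'b''=-\det(b,b',b'')-(b\cdot b')b''+(b\cdot b'')b'-(b'\cdot b'')b.$$
Together with \eqref{rec1} and \eqref{cross}, this gives
$$a_{j+1}a_ja_{j-1}=-(E+cd_j),\qquad a_1(1+a_0)=-c+d_0.$$
By \eqref{twoK}, $\pm\Theta_0$ is therefore the real part of
$$(E+cd_h)(-c+d_0)\qquad\text{or}\qquad(E+cd_{3h})(E+cd_{2h})(-c+d_0)$$
respectively. (When $h=2$ two adjacent factors $a_j$ coincide, which only affects the sign.) So $\pm\Theta_0/c$ is respectively
\begin{gather}
E+d_h\cdot d_0,\label{val1}\\
-E^2+c^2\,d_{3h}\cdot d_{2h}-E\,(d_{2h}\cdot d_0+d_{3h}\cdot d_0)-c\det(d_{3h},d_{2h},d_0).\label{val3}
\end{gather}

The recurrence \eqref{rec2} now has constant coefficients, with characteristic roots $1,t,t^{-1}$. Put $U_n:=(t^n-t^{-n})/(t-t^{-1})$. Then
\begin{gather*}
a_i\cdot a_j=\frac{e\,[i-j]-(e+2)}{e-2},\\
\det(a_i,a_j,a_n)=\frac{e(e+2)}{e-2}\,(U_{i-j}+U_{j-n}-U_{i-n}).
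\end{gather*}
Indeed, both sides of each formula satisfy the recurrence in each index, and they agree for indices in $\{-1,0,1\}$. Passing from $a_j$ to $d_j$ multiplies the constant solution of the recurrence by $2-c$, and the solutions $t^{\pm j}$ by $-1$. Hence
$$d_i\cdot d_j=\frac{e\,[i-j]-(2-c)^2(e+2)}{e-2},$$
and $\det(d_i,d_j,d_n)=(2-c)\det(a_i,a_j,a_n)$.

We may calculate modulo $4$ in the localisation of $\Z[t]$ at the prime ideal $(2)$, where $e$ and $e-2$ are units. There $(e+2)/(e-2)\equiv1$ and $e/(e-2)\equiv1+2/e$, so
\begin{gather*}
d_i\cdot d_j\equiv(1+2/e)[i-j]-c^2,\\
\det(d_{3h},d_{2h},d_0)\equiv(2-c)\,e\,(U_h+U_{2h}-U_{3h}).
\end{gather*}
Substituting in \eqref{val1} gives (1). For (2), use $c(c-2)=e^2-1$ and the congruences
$$(E-c^2)^2\equiv1,\qquad c^2(1+2/e)\equiv1+e^2+2/e,\qquad -E(1+2/e)\equiv e^2.$$
They show that \eqref{val3} is congruent to
$$2\omega-1+(1+e^2)[h]+e^2([2h]+[3h])+(e^2-1)\,e\,(U_h+U_{2h}-U_{3h}).$$
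As $h$ is even, every term after the first is a Laurent polynomial in $t^2$.
\end{proof}

\begin{thm}\label{none}
If $h\ge4$ is a power of $2$, then no word with $m=h+1$ is critical.
\end{thm}

\begin{proof}
Suppose that $W$ is critical, and put $H:=h/2$. For $0<l<h$ we may take $Q=ct^h$ in Lemma \ref{linear}, and we find
$$T_l/c=c\,([h-l]+[l])+[h-2l]=[H-l]^2+c\,e^H[H-l].$$
By \eqref{top}, $T_h/c=e+[h-1]+[h]=T_{h-1}/c+e^2$. Hence
$$\sum_l\delta_lT_l/c=F^2+c\,e^HF+\delta_he^2,$$
where $F:=\delta_h[H-1]+\sum_{0<l<h}\delta_l[H-l]$ is an element of $e\,\F_2[e]$.

Since $c^H\equiv1+[H]$ modulo $2$, we have $c^h\equiv1+[h]+2(1+[H])$ modulo $4$. We compare this with Lemmas \ref{linear} and \ref{base}(1), noting that $c$ is not a zero divisor modulo $4$ and that $\omega=e^{2H-1}$ in $\F_2[e]$. The condition $\Theta=\pm c^{h+1}$ gives
$$F^2+c\,e^HF+(1+\delta_h)e^2+e^H+e^{2H-1}=\theta\,(1+e^{2H})$$
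in $\F_2[e]$, where $\theta\in\F_2$ accounts for the sign. Setting $e=0$ shows that $\theta=0$. Thus
$$F^2+(e^H+e^{H+1})F=(1+\delta_h)e^2+e^H+e^{2H-1}.$$
Write $F=\sum_{i\ge1}f_ie^i$, and compare coefficients.

If $H=2$, the coefficients of $e^3$ and $e^4$ give $f_1=1$ and $f_1=0$, a contradiction. If $H\ge4$, the coefficients of $e^H$, $e^{H+1}$ and $e^{H+2}$ give
$$f_{H/2}=1,\qquad f_1=0,\qquad f_{H/2+1}=f_2.$$
So the coefficient of the odd power $e^{3H/2+1}$ on the left is $f_{H/2+1}+f_{H/2}=f_2+1$. When $H=4$, this is $0$, whereas the coefficient on the right is $1$. When $H\ge8$, the coefficient of $e^4$ gives $f_2=0$, so it is $1$, whereas the coefficient on the right is $0$.
\end{proof}

For any power $h\ge1$ of $2$, define $\psi_l\in\F_2$ by
\begin{equation}\label{psi}
\sum_l\psi_lt^l=t^{2h}\,e\,c^{h-1}.
\end{equation}
Then $\psi_l=0$ unless $h\le l\le3h$. Also $\sum_l\psi_l=0$, so the sum in the next theorem is not affected by our normalisation of $\eps_0$.

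\begin{thm}\label{parity}
Let $h\ge2$ be a power of $2$, and let $W$ be critical with $m=3h+1$. Then $\sum_l\delta_l\psi_l=1$.
\end{thm}

\begin{proof}
Let $\chi(n)\in\F_2$ be $0$ if $3$ divides $n$, and $1$ otherwise. This function is even, has period $3$, and satisfies $\chi(n)+\chi(n+d)+\chi(n+2d)=0$ whenever $3\nmid d$. From $c\cdot c^{h-1}=1+[h]$ we get
$$c^{h-1}=\sum_{|i|<h}\chi(h-|i|)\,t^i,\qquad e\,c^{h-1}=c^{h-1}+1+[h].$$
Hence $\psi_h=\psi_{3h}=1$ and $\psi_{2h}=0$, while
$$\psi_l=\chi(l-h)\quad(h<l<2h),\qquad\psi_l=\chi(l)\quad(2h<l<3h).$$

Put $\mu_n:=\chi(n)$ for $0\le n\le2h$, and $\mu_n:=\chi(n-2h)$ for $n>2h$. Define a linear map $L:\F_2[c]\to\F_2$ by $L([n])=\mu_n$ for odd $n>0$, and by letting $L$ vanish on Laurent polynomials in $t^2$. Since $c\,[n]=[n-1]+[n]+[n+1]$, we have
$$L(c\,[n])=\mu_n\qquad(n\ge0,~n\ne2h).$$
We claim that $L(T_l/c)=\psi_l$ for $1\le l\le3h$.

For $0<l<2h$ we may take $Q=c\,(t^{2h}+t^{3h})$ in Lemma \ref{linear}, which gives
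$$T_l/c=c\,\big([3h-l]+[2h-l]+[h-l]+[h+l]\big)+[2h-2l]+[3h-2l].$$
If $l<h$, then $L(T_l/c)=\chi(h-l)+\chi(2h-l)+\chi(h-l)+\chi(h+l)=0$. If $l=h$, the two terms $c\,[2h]$ cancel and $L(T_l/c)=\chi(h)=1$. If $l>h$, then
$$L(T_l/c)=\chi(3h-l)+\chi(2h-l)+\chi(l-h)+\chi(l-h)=\chi(l-h).$$

For $2h<l<3h$ we may take $Q=ct^{3h}$, which gives
\begin{gather*}
T_l/c=c\,\big([5h-l]+[3h-l]+[l-h]+[l]\big)+[3h-2l],\\
L(T_l/c)=\chi(3h-l)+\chi(3h-l)+\chi(l-h)+\chi(l-2h)=\chi(l).
\end{gather*}

For $l=2h$ we have $Q=t^{2h+1}+ct^{3h}$, and so
\begin{align*}
T_{2h}/c&=(1+[2h]+[3h])(e+c\,[h])+[2h+1]+[2h]+c\,[4h]+[h]\\
&=[1]+[h]+[2h+1]+[3h].
\end{align*}
Thus $L(T_{2h}/c)=\chi(1)+\chi(1)=0$. Finally, \eqref{top} gives
$$T_{3h}/c=[1]+[2h-1]+[2h+1]+[3h-1]+[3h],$$
so $L(T_{3h}/c)=\chi(1)+\chi(2h-1)+\chi(1)+\chi(h-1)=1$. This proves the claim.

Now $c^2=(1+e^2)+2e$. So $c^{3h}$ is congruent modulo $4$ to the sum of $2\rho$ and a Laurent polynomial in $t^2$, where $\rho=0$ if $h\ge4$, and $\rho=e(1+e^4)=[1]+[3]+[5]$ if $h=2$. In both cases $L(\rho)=0$. By Lemmas \ref{linear} and \ref{base}(2), the condition $\Theta/c=\pm c^{3h}$ implies that no odd power of $t$ occurs in
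$$\rho+\omega+\sum_l\delta_lT_l/c\ \in\F_2[c].$$
Applying $L$, we obtain $\sum_l\delta_l\psi_l=L(\omega)$. The right side is the parity of the number of positive integers less than $h$ and prime to $6$. As $h\equiv\pm2$ modulo $6$, that number is $2\lfloor h/6\rfloor+1$.
\end{proof}

\section{Folding methods}\label{folding}

Put $u:=xy$, $v:=y^2$ and $v_j:=u^jvu^{-j}$, and let $N$ be the subgroup of $G$ generated by all the $v_j$. Choose values $\delta_j\in\F_2$ for $|j|\ge m$ in any way such that
\begin{equation}\label{symm}
\delta_j+\delta_{-j}=1+\kappa_j\qquad\text{for all }j\in\Z.
\end{equation}
Consider the relations
$$R_i:\qquad\prod_jv_j^{\delta_{j-i}}=\prod_jv_j^{\delta_{j-i}+\kappa_{j-i}}\qquad(i\in\Z).$$
Here both products are taken in increasing order of $j$, over a finite interval containing $i-m$ and $i+m$. The choice of interval does not matter, and nor do the values of $\delta_j$ for $|j|\ge m$: altering them multiplies both sides by the same elements on the left and on the right.

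\begin{lem}\label{pres}
The subgroup $\<u,v\>$ has index $2$ in $G$, and is the semidirect product of $N$ and the infinite cyclic group $\<u\>$. Moreover,
$$N=\<\,v_j~(j\in\Z)\mid v_j^2=1~(j\in\Z),~R_i~(i\in\Z)\,\>.$$
\end{lem}

\begin{proof}
The kernel of the map $\Z_2*\Z_4\to\Z_2$ that is non-trivial on both $x$ and $y$ is $\<u\>*\<v\>\cong\Z*\Z_2$. It has $\{1,W\}$ as a transversal, and $W$ commutes with $W^2$. So its image in $G$ has index $2$, and is presented by $\<u,v\mid v^2=W^2=1\>$.

Write $W=wv$. As $y$ commutes with $v$, the relation $W^2=1$ is equivalent to $wy=v\,(w^{-1}y)\,v$. Since $xy^{\eps_j}=uv^{\delta_j}$, we have
$$wy=v_1^{\delta_{1-m}}v_2^{\delta_{2-m}}\cdots v_{2m-1}^{\delta_{m-1}}\,u^{2m}.$$
The element $w^{-1}y$ is given by the same expression with each $\delta_j$ replaced by $1+\delta_{-j}=\delta_j+\kappa_j$. Hence $W^2=1$ is equivalent to $R_m$. This relation has exponent sum $0$ in $u$, and its conjugates by powers of $u$ are the $R_i$. The lemma follows.
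\end{proof}

Both sides of $R_i$ list their letters in increasing order. So if a block of consecutive generators is sent into a group of order $2$, then only one linear function of the exponents in that block survives. We choose the blocks so that most of the relations become trivial.

Suppose that $K=c^m$. Let $n$ be a power of $2$, and let $m'$ be an integer with $\nu:=nm'-m\ge0$. Write $c^\nu=\sum_j\phi_jt^j$ over $\F_2$. Then $\phi_{-j}=\phi_j$, $\phi_\nu=1$ and $\sum_j\phi_j=1$, and $\phi_j=0$ for $|j|>\nu$. Put
$$\delta^*_s:=\sum_j\delta_j\phi_{j-s},\qquad\kappa^*_s:=\sum_j\kappa_j\phi_{j-s}.$$
Using \eqref{symm}, and the fact that $n$ is a power of $2$, we find
\begin{equation}\label{star}
\delta^*_s+\delta^*_{-s}=1+\kappa^*_s,\qquad\sum_s\kappa^*_st^s=c^{m+\nu}=(t^n+1+t^{-n})^{m'}.
\end{equation}

\begin{lem}\label{fold}
In this situation, let $S$ be a non-empty set of integers such that $S+n=S$ and distinct elements of $S$ differ by more than $2\nu$. Let $N^*$ be the group with generators $z_s$ $(s\in S)$, and with relations $z_s^2=1$ and
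$$R_i^*:\qquad\prod_{s\in S}z_s^{\delta^*_{s-i}}=\prod_{s\in S}z_s^{\delta^*_{s-i}+\kappa^*_{s-i}}\qquad(i\in S),$$
the products being read as in $R_i$. Then there is an epimorphism $N\to N^*$ under which conjugation by $u^n$ corresponds to the shift $z_s\mapsto z_{s+n}$.
\end{lem}

\begin{proof}
The intervals $\{s-\nu,\dots,s+\nu\}$, for $s\in S$, are disjoint. Send $v_j$ to $z_s^{\phi_{j-s}}$ if $j$ lies in the interval centred at $s$, and to $1$ if $j$ lies in none of them. Then $R_i$ is sent to the relation $R_i^*$ displayed above, for every $i\in\Z$.

If $i\notin S$, then $n$ does not divide $s-i$ for any $s\in S$. So $\kappa^*_{s-i}=0$ by \eqref{star}, and the two sides of $R^*_i$ are identical. Hence the map is well defined. It is surjective because $v_{s+\nu}\mapsto z_s$, and the last assertion is clear.
\end{proof}

\begin{thm}\label{reduce}
Suppose that $K=c^m$, and write $m-1=Mh$ with $M$ odd and $h\ge1$ a power of $2$. Suppose that $M\ge5$. Then there is a word $W'$ of the form \eqref{word}, with $m':=(M+1)/2$ in place of $m$, such that a subgroup of finite index in $G$ maps onto a subgroup of index $2$ in
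$$G':=\<x,y\mid x^2=y^4=(W')^2=1\>.$$
\end{thm}

\begin{proof}
Take $n=2h$, so that $\nu=nm'-m=h-1$. As $2\nu<n$, we can apply Lemma \ref{fold} with $S=n\Z$. Define $W'$ by $\delta'_j:=\delta^*_{nj}$ for $|j|<m'$. By \eqref{star}, the sequence $\kappa'$ associated with $W'$ is given by $\kappa'_j=\kappa^*_{nj}$ for all $j$.

So the presentation of $N^*$ is exactly the one which Lemma \ref{pres} gives for the subgroup $N'$ of $G'$, with $z_{nj}$ in the role of $v'_j$. The epimorphism $N\to N'$ extends, by $u^n\mapsto u'$, to an epimorphism $N\rtimes\<u^n\>\to N'\rtimes\<u'\>$.
\end{proof}

When $M=3$ the same reduction would give $m'=2$, which is too small to be of use. In that case there is room for two blocks in each period. The next result generalises the argument used for one word with $m=4$ in \cite[Lemma 5.1]{Ho24}.

\begin{thm}\label{large}
Let $h\ge1$ be a power of $2$ and let $m=3h+1$. Suppose that $K=c^m$, and that $\sum_l\delta_l\psi_l=1$, where $\psi_l$ is defined by \eqref{psi}. Then $G$ is large.
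\end{thm}

\begin{proof}
Take $n=4h$ and $m'=1$, so that $\nu=h-1$. Let $S:=\{0,2h+1\}+4h\Z$. The gaps in $S$ are $2h+1$ and $2h-1$, so Lemma \ref{fold} applies. Write $A_i:=z_{4hi}$ and $B_i:=z_{4hi+2h+1}$. In order, the generators of $N^*$ are $\dots,A_0,B_0,A_1,B_1,\dots$.

By \eqref{star}, $\kappa^*_s=1$ only for $s=0,\pm4h$. The hypothesis says that $\delta^*_{2h-1}+\delta^*_{2h+1}=1$. Putting $\eta:=\delta^*_{2h+1}$, we deduce from \eqref{star} that
$$\delta^*_{1-2h}=\delta^*_{2h+1}=\eta,\qquad\delta^*_{-1-2h}=\delta^*_{2h-1}=1+\eta.$$
Let $(\sigma,\sigma',\sigma''):=(\delta^*_{-4h},\delta^*_0,\delta^*_{4h})$. The relations $R^*_i$ say that each of the words
$$A_{i-1}^\sigma B_{i-1}^\eta A_i^{\sigma'}B_i^\eta A_{i+1}^{\sigma''},\qquad B_{i-1}^\sigma A_i^{1+\eta}B_i^{\sigma'}A_{i+1}^{1+\eta}B_{i+1}^{\sigma''}$$
keeps its value when all three of $\sigma,\sigma',\sigma''$ are changed. If $\eta=1$, we rename $B_i$ as $A_i$ and $A_{i+1}$ as $B_i$. So we may assume that $\eta=0$.

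Take two Klein four-groups $\mathcal A$ and $\mathcal B$, with involutions $\alpha_i$ and $\beta_i$ indexed modulo $3$. Send
$$A_i\mapsto\alpha_i,\qquad B_i\mapsto\alpha_{i-1}\beta_i\alpha_{i-1}$$
in $\mathcal A*\mathcal B$. Since $\alpha_{i-1}\alpha_i\alpha_{i+1}=1$ for every $i$, the two words above are sent to
$$\alpha_{i-1}^\sigma\alpha_i^{\sigma'}\alpha_{i+1}^{\sigma''},\qquad\alpha_{i-2}\,\beta_{i-1}^\sigma\beta_i^{\sigma'}\beta_{i+1}^{\sigma''}\,\alpha_i.$$
These keep their values when $\sigma,\sigma',\sigma''$ are all changed. So we have an epimorphism $N\to N^*\to\mathcal A*\mathcal B$.

This epimorphism is invariant under conjugation by $u^{12h}$. It therefore extends, by $u^{12h}\mapsto1$, to the subgroup $N\rtimes\<u^{12h}\>$ of finite index in $G$. As $\mathcal A*\mathcal B$ is large, so is $G$.
\end{proof}

\section{Short Words}\label{short}

The following lemma is known. The case $m=3$ is due to Williams \cite{Wil}, and proofs of both cases are sketched in \cite[Lemma 5.1 and \S6]{Ho24}. We give full proofs, since the induction rests on them. The homomorphism used for $m=3$ is an algebraic version of Howie's folding of the octahedron.

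\begin{lem}\label{three}
If $W$ is critical and $m=3$ or $m=4$, then $G$ is large.
\end{lem}

\begin{proof}
Suppose first that $m=4$. Then $K=c^4=1+[4]$, and \eqref{rec2} gives
$$\pm\Theta=a_4\cdot a_0=c^4-\eps_2(\eps_1+\eps_3)(c^3-c).$$
So $\delta_1+\delta_3=1$. This is the hypothesis of Theorem \ref{large} for $h=1$.

Now suppose that $m=3$. Then $K=c^3=1+[2]+[3]$, so $\eps_{-1}=-\eps_1$ and $\eps_{-2}=\eps_2$. By \eqref{cross},
$$\Theta=\re\big(a_3a_2(1+\eps_0a_0)\big)=-c+\eps_0\eps_2(c^3-c),$$
so $\eps_2=-\eps_0$. Applying $y\mapsto y^{-1}$ changes both $\eps_0$ and $\eps_1$, while inverting $W$ changes $\eps_0$ but not $\eps_1$. We may thus assume that
$$W=xyxyxy^{-1}xy^{-1}xyxy^2.$$

Let $x$ and $y$ act on the right on $\{1,\dots,6\}$ as $(2\;5)(4\;6)$ and $(1\;2\;3\;4)(5\;6)$. We label the directed edges of the graph of this action by elements of
$$\Gamma:=\<\alpha,\beta,\gamma\mid\alpha^2=\beta^2=\gamma^2=(\beta\gamma)^2=1\>\cong\Z_2*(\Z_2\times\Z_2).$$
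The $x$-edges $1\to1$, $4\to6$ and $6\to4$ are labelled $\alpha$. The $x$-edge $3\to3$ is labelled $\beta$, and the $y$-edge $6\to5$ is labelled $\gamma$. All other edges are labelled $1$. The paths spelling $W$ are as follows.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
start & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline
end & $2$ & $1$ & $4$ & $3$ & $5$ & $6$\\
\hline
label & $\beta\alpha$ & $\alpha\beta$ & $\beta\alpha$ & $\alpha\beta$ & $\beta\gamma$ & $\gamma\alpha\beta\alpha\gamma$\\
\hline
\end{tabular}
\end{center}

\medskip\noindent
So every path spelling $W^2$ is closed and has trivial label, and the same is true for $x^2$ and $y^4$. Hence $G$ acts, and labels of closed paths define a homomorphism to $\Gamma$ from the stabiliser of $1$, which has index $6$. This homomorphism sends $x$, $y^2xy^2$ and $yxy^2xy^{-1}$ to $\alpha$, $\beta$ and $\gamma$, so it is surjective. Since $\Gamma$ is large, so is $G$.
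\end{proof}

\section{The Even-Odd Sub-case}\label{proof}

\begin{proof}[Proof of Theorem \ref{evenodd}]
We use induction on $m\ge3$. A non-abelian free group of finite rank embeds in $\PSL$, so the conclusion holds whenever $G$ is large. By Corollary \ref{critical} we may assume that $W$ is critical, and hence that $K=c^m$. By Lemma \ref{three} we may assume that $m\ge5$. Write $m-1=Mh$, with $M$ odd and $h$ a power of $2$.

If $M=1$, then $h\ge4$, which is impossible by Theorem \ref{none}.

If $M=3$, then $h\ge2$, and $G$ is large by Theorems \ref{parity} and \ref{large}.

If $M\ge5$, then $m':=(M+1)/2$ satisfies $3\le m'<m$. By Theorem \ref{reduce}, a subgroup of finite index in $G$ maps onto a subgroup of finite index in a group $G'$ to which the inductive hypothesis applies. A non-elementary representation remains non-elementary on restriction to a subgroup of finite index. So some subgroup of finite index in $G$ has a non-elementary representation.
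\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $k\ge5$ and that $G$ has no non-abelian free subgroup. By Theorem \ref{howie}, we may take $W$ in the form \eqref{word} with $m=k/2\ge3$. By Theorem \ref{evenodd}, a subgroup of $G$ maps onto a non-abelian free group. Such an epimorphism splits, and this is a contradiction. For $k\le4$, Conjecture \ref{Rconj} is proved in \cite{Ros,LR}.
\end{proof}

Combining Theorem \ref{main} with the results listed in the Introduction, we obtain the following.

\begin{cor}
Any counterexample to Conjecture \ref{Rconj} has type $(2,3,2)$ or $(2,5,2)$.
\end{cor}

\noindent{\bf Remark}
We do not settle these two types. The construction in \S\ref{folding} relies on the infinite dihedral quotient $G/N$, and neither $\Z_2*\Z_3$ nor $\Z_2*\Z_5$ has such a quotient. Nor do we decide Howie's conjecture \cite[Conjecture 6.6]{Ho24} that critical words do not exist for odd $m\ge5$. Theorem \ref{none} confirms it for $m=2^a+1$. For the other values of $m$, our argument produces free subgroups whether or not critical words exist.

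\end{document}
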